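\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ku}{\Bbbk}
\newcommand{\fq}{\mathfrak q}
\newcommand{\tq}{\widetilde{\mathfrak q}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bh}{\mathbf h}
\newcommand{\da}{\downarrow}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A refined linkage principle and its converse]{A refined linkage principle for small quantum groups and its converse}
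\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Verma modules over the Drinfeld doubles of finite-dimensional Nichols algebras of diagonal type, and sharpen Vay's strong linkage principle for every braiding matrix. A linking chain exists for each positive system, and it can be chosen so that no root is used twice in a row. The number of such chains bounds the multiplicity, and the degree of atypicality is constant along them. The resulting condition is also sufficient when the atypical roots are Cartan roots, or are linearly independent. In the second case we obtain a closed character formula. An example shows that the condition is not sufficient in general. Finally, we determine the blocks in Cartan type, in super type and in several modular types.
\end{abstract}

\maketitle

\section{Introduction}

The first question about a Verma module is which simple modules occur in it. For a complex semisimple Lie algebra, the theorems of Verma and of Bernstein--Gelfand--Gelfand say that they are exactly those with a strongly linked highest weight. For Lusztig's small quantum groups, strong linkage is still necessary \cite[\S6]{AJS}, but it is no longer sufficient.

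Vay \cite{V} extended the necessary condition to the Drinfeld doubles of all finite-dimensional Nichols algebras of diagonal type. In this generality it can be far from sufficient. Already in rank two it allows arbitrarily many candidates for a Verma module of length four, see Example \ref{ex:first}. Here we use the whole Weyl groupoid to obtain a finer condition, and we investigate when it is exact.

\subsection{Main results}

We follow the notation of \cite{V}, which is recalled in Section \ref{sec:conv}. Let $\fq$ be a $\theta\times\theta$ matrix with finite-dimensional Nichols algebra, seen as a bicharacter on $X=\Z^\theta$. Let $\Delta=\Delta_+\cup-\Delta_+$ be its set of roots and $U_\fq$ the Drinfeld double. We put $q_\beta=\fq(\beta,\beta)$, $b(\beta)=\operatorname{ord}q_\beta$ and $\tq(\alpha,\beta)=\fq(\alpha,\beta)\fq(\beta,\alpha)$. We fix an arbitrary algebra map $\pi:U^0_\fq\to\ku$. Each $\mu\in X$ gives an $X$-graded Verma module $M(\mu)$ with simple head $L(\mu)$, and a character of $X$,
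\[
\chi_\mu(\beta)=\rho^\fq(\beta)\,\pi(K_\beta L_\beta^{-1})\,\tq(\mu,\beta).
\]
A root $\beta\in\Delta$ is \emph{atypical} for $\mu$ if $\chi_\mu(\beta)=q_\beta^n$ for some $n=n_\beta(\mu)$ with $0<n<b(\beta)$. In that case we set $\beta\da\mu=\mu-n\beta$, and otherwise $\beta\da\mu=\mu$. The set $A(\mu)$ of atypical roots is stable under $-1$, and $|A(\mu)\cap\Delta_+|$ is the \emph{degree of atypicality} of $\mu$.

Theorem 1.1 of \cite{V} says that if $L(\lambda)$ occurs in $M(\mu)$, then $\lambda=\beta_r\da\cdots\beta_1\da\mu$ for some positive roots $\beta_j$. The classes of the equivalence relation generated by $\mu\sim\beta\da\mu$ are the \emph{linkage classes}. They are the blocks \cite[Corollary 8.4]{V}.

Each morphism $w\in{}^\fq\cW$ of the Weyl groupoid with target $\fq$ defines a positive system $\Delta_w\subset\Delta$, whose simple roots are the $w\alpha_i$. To $\lambda\in X$ we attach weights $\lambda_w$ by the recursion
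\begin{align}\label{eq:rec}
\lambda_1=\lambda,\qquad\lambda_{w\sigma_i}=(-w\alpha_i)\da\lambda_w .
\end{align}
They are well defined by Lemma \ref{le:polytope}. We denote their convex hull by $Q(\lambda)$.

A \emph{$w$-chain} from $\mu$ to $\nu$ is a sequence $\mu=\mu_0,\dots,\mu_r=\nu$, $r\geq0$, such that $\mu_j=\beta_j\da\mu_{j-1}$ with $\beta_j\in A(\mu_{j-1})\cap\Delta_w$. We call it \emph{alternating} if $\beta_j\neq\beta_{j+1}$ for all $j$.

\begin{theorem}[Refined strong linkage principle]\label{teo:main}
Let $\lambda,\mu\in X$.
\begin{enumerate}
\item For every $w\in{}^\fq\cW$, the multiplicity $[M(\mu):L(\lambda)]$ is at most the number of alternating $w$-chains from $\mu$ to $\lambda_w$. In particular, if $L(\lambda)$ is a composition factor of $M(\mu)$, then
\begin{align}\label{eq:star}\tag{$\star$}
\text{for each $w\in{}^\fq\cW$ there is an alternating $w$-chain from $\mu$ to $\lambda_w$.}
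\end{align}
\item If $\lambda$ and $\mu$ are linked, then they have the same degree of atypicality, and $A(\lambda)$ and $A(\mu)$ span the same subspace of $\R^\theta$.
\end{enumerate}
\end{theorem}

One recovers Vay's theorem from \eqref{eq:star} by taking $w=1$ and forgetting that the chain is alternating. One would like \eqref{eq:star} to characterize the composition factors. This is true in two broad situations and false in general.

\begin{theorem}[Converse]\label{teo:converse}
Assume that $\mu\in X$ satisfies one of the following:
\begin{enumerate}
\item[(a)] every root in $A(\mu)$ is a Cartan root;
\item[(b)] the roots in $A(\mu)\cap\Delta_+$ are linearly independent.
\end{enumerate}
Then $L(\lambda)$ is a composition factor of $M(\mu)$ if and only if \eqref{eq:star} holds. On the other hand, for a matrix of super type $B$ and rank three there are $\pi$, $\lambda$ and $\mu$ such that \eqref{eq:star} holds and $[M(\mu):L(\lambda)]=0$.
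\end{theorem}

Condition (a) holds for all weights when $\fq$ is of Cartan type, at roots of unity of any order. Condition (b) holds, for every $\fq$, whenever the degree of atypicality is at most two. Under (b) we can say much more.

\begin{theorem}\label{teo:arr}
Let $\Gamma$ be the linkage class of a weight $\mu$ which satisfies {\rm(b)} and has degree of atypicality $a$. Then $\Gamma$ is the set of vertices of a locally finite hyperplane arrangement in the affine space $\mu+\R A(\mu)$, and $\lambda\mapsto Q(\lambda)$ is a bijection from $\Gamma$ onto the set of closed regions.

For $\lambda,\nu\in\Gamma$, the multiplicity $[M(\nu):L(\lambda)]$ is $1$ if $\nu$ is a vertex of $Q(\lambda)$, and $0$ otherwise. The length of $M(\nu)$ is $2^a$, and
\[
\ch L(\lambda)=\sum_{\nu\in\Gamma,\ Q(\lambda)\subset C(\nu)}(-1)^{d(\lambda,\nu)}\ch M(\nu).
\]
Here $C(\nu)=\nu+\R_{\geq0}(A(\nu)\cap\Delta_+)$, and $d(\lambda,\nu)$ is the number of hyperplanes separating the regions $Q(\lambda)$ and $Q(\nu)$.
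\end{theorem}

The cases $a=0$ and $a=1$ correspond to \cite[Proposition 5.16]{HY} and \cite[Corollary 8.7]{V}.

Andruskiewitsch and Riche asked about the role of the Weyl groupoid and of the affine Weyl group in the linkage principle, see \cite[\S1.1]{V}. The partial answer in \cite[Corollary 1.2]{V} is an upper bound for the linkage classes, for standard type and trivial $\pi$. We obtain an equality, for every $\pi$. Given a Cartan root $\alpha$ with reflection $s_\alpha$, an \emph{$\alpha$-reflection} is a map $\nu\mapsto s_\alpha\nu-k\alpha$, where $k\in\Z$ satisfies $\chi_0(\alpha)=q_\alpha^k$.

\begin{theorem}[Blocks]\label{teo:blocks}
Assume that there is a homomorphism $\sgn:X\to\{\pm1\}$ such that $q_\beta=\sgn(\beta)=-1$ for every non-Cartan root $\beta$. Given $\mu\in X$, let $S\subset A(\mu)$ be a maximal set of non-Cartan roots with $\tq(\beta,\gamma)=1$ for all $\beta,\gamma\in S$. Let $\cW_\mu$ be the group generated by the $\alpha$-reflections, where $\alpha$ runs over the Cartan roots which are atypical for some weight of $\mu+\Z S$. Then the linkage class of $\mu$ is $\cW_\mu(\mu+\Z S)$.
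\end{theorem}

The hypothesis holds in Cartan type, in super type, and whenever $\tq^{\,p}=1$ for an odd prime $p$. The last case includes non-standard matrices, see Remark \ref{obs:types}. Some matrices remain outside Theorem \ref{teo:blocks}, and we do not obtain a criterion for composition factors which is exact for all $\fq$ and $\mu$.

\subsection{Sketch of the proofs}

We fix the simple module and let the Verma module vary. Each pair $\{\mu,\beta\da\mu\}$ carries a multiplicity of its own, given by the kernel of a morphism between twisted Verma modules. The multiplicity at a weight is the sum of those of the two adjacent pairs in any one atypical direction. Combining this with the estimate behind Vay's proof, one term cancels, and this forces the chain to change direction at every step. The degree of atypicality is the order of vanishing of a formal character which takes equal values at $\mu$ and $\beta\da\mu$.

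Under (b), the polytopes $Q(\lambda)$ fit together locally like orthants, and a covering argument shows that they tile an affine space. Under (a), divided powers provide an action of $\mathfrak{sl}_2$ on multiplicity spaces. The multiplicities therefore increase from the vertices of $Q(\lambda)$ towards its centre.

\subsection{Relations with other results in the literature}

We use the twisted Verma modules and their morphisms as constructed in \cite{V}, following \cite{AJS}. Case (a) is modelled on the theorem of Ye \cite{Ye} and Doty--Sullivan \cite{DS} on $G_1T$-modules for $p\geq2h-2$. Sobaje \cite{S1,S2} extended that theorem, with a monotonicity statement, to tilting characters, and also treated Lusztig's quantum groups. We therefore claim no novelty in (a) for the integral weights of the usual $u_q(\mathfrak g)$. The point of our proof is that it needs no assumption on $\fq$, on the orders $b(\beta)$ or on $\pi$. It uses derivations of the kind introduced by De Concini and Kac \cite{DK}, one root at a time. A full quantum group of divided powers has recently been built by Angiono and Vay \cite{AV} for matrices in one-parameter families.

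Theorem \ref{teo:arr} resembles the description of simple modules over hypertoric enveloping algebras by regions of an arrangement \cite{BLPW,MW}. The shape of Theorem \ref{teo:blocks} is familiar from the central characters of Lie superalgebras \cite{CW}; see \cite{PS} for strong linkage in the modular case.

\subsection{Organization}

Section \ref{sec:conv} fixes the notation and states what we take from \cite{V}. Theorem \ref{teo:main} is proved in Section \ref{sec:link}. Sections \ref{sec:indep} and \ref{sec:cartan} deal with the cases (b) and (a), and Section \ref{sec:counter} contains the counterexample. The blocks are computed in Section \ref{sec:blocks}.

\section{Conventions and twisted Verma modules}\label{sec:conv}

\subsection{The category}

The field $\ku$ is algebraically closed of characteristic zero. We write $(n)_q=1+q+\dots+q^{n-1}$. The canonical basis of $X$ is $\alpha_1,\dots,\alpha_\theta$, and $\rho^\fq$ is the character of $X$ with $\rho^\fq(\alpha_i)=q_{ii}$.

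Let $\widetilde U_\fq$ be generated by $E_i$, $F_i$ and commuting invertible elements $K_i$, $L_i$, with relations
\begin{gather*}
K_iE_j=q_{ij}E_jK_i,\qquad L_iE_j=q_{ji}^{-1}E_jL_i,\\
K_iF_j=q_{ij}^{-1}F_jK_i,\qquad L_iF_j=q_{ji}F_jL_i,\qquad [E_i,F_j]=\delta_{ij}(K_i-L_i).
\end{gather*}
They imply
\begin{align}\label{eq:EF}
[E_i,F_i^n]=(n)_{q_{ii}}F_i^{n-1}(q_{ii}^{1-n}K_i-L_i).
\end{align}
The $X$-graded Hopf algebra $U_\fq$ is the quotient of $\widetilde U_\fq$ by the relations of the Nichols algebra in the $E_i$ and their images under $\tau$. Here $\tau$ is the antiautomorphism which fixes $K_i,L_i$ and exchanges $E_i$ and $F_i$. This definition and the triangular decomposition are valid for any matrix \cite{H}. The $K_i^{\pm1}$ and $L_i^{\pm1}$ generate $U^0_\fq$, and $K_\beta$, $L_\beta$ denote the obvious monomials.

Let $\cC$ be the category of finite-dimensional graded $U_\fq$-modules on whose component of weight $\nu$ the elements $K_i$ and $L_i$ act by $\pi(K_i)\fq(\alpha_i,\nu)$ and $\pi(L_i)\fq(\nu,\alpha_i)^{-1}$. The character of an object determines its composition factors \cite[Lemma 5.2]{V}. The module $L(\lambda)$ is also the unique graded simple $\widetilde U_\fq$-module with the given highest weight. It remains simple when the grading is forgotten, because the vectors killed by all $E_i$ form a graded subspace.

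If $\pi$ factors through a small quantum group $u_\fq$ in the sense of \cite[Definition 4.1]{V}, then $M(\mu)$ and $L(\lambda)$ are inflated from the modules $M(\pi\widetilde\mu)$ and $L(\pi\widetilde\lambda)$ of \cite[Theorem 1.1]{V}. Thus our results apply to $u_\fq$, cf.\ \cite[\S5.6]{V}.

We have $\chi_{\mu+\nu}=\chi_\mu\,\tq(\nu,-)$. For $\beta\in A(\mu)$ and $\mu'=\beta\da\mu$ this gives
\begin{align}\label{eq:n}
n_{-\beta}(\mu)=n_\beta(\mu')=b(\beta)-n_\beta(\mu),\qquad(-\beta)\da\mu'=\mu.
\end{align}

\begin{example}\label{ex:first}
Let $\fq$ be the matrix of super type $A(1|1)$ in \cite[Example 3.2]{V}. It has $q_{11}=q_{22}=-1$, and $q_{12}q_{21}=q$ has order $N>2$. The positive roots are $\alpha_1$, $\alpha_2$ and $\gamma=\alpha_1+\alpha_2$. Let $\pi$ be the counit. For $\mu=x\alpha_1+y\alpha_2$ we have $\chi_\mu(\alpha_1)=-q^y$ and $\chi_\mu(\alpha_2)=-q^x$. Hence all the weights $-k\alpha_1$ and $-k\alpha_2$, $0\leq k\leq N$, are candidates for composition factors of $M(0)$ in \cite[Theorem 8.2]{V}. Those with $k\geq2$ are excluded by Theorem \ref{teo:main}.
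\end{example}

\subsection{Chambers}

Put $V=\R^\theta$. The cones $C_w=\{f\in V^*\mid f(\Delta_w)>0\}$, $w\in{}^\fq\cW$, are the chambers of the arrangement $\{\beta^\perp\}_{\beta\in\Delta}$. The chambers $C_w$ and $C_{w\sigma_i}$ are adjacent along $(w\alpha_i)^\perp$, and reduced expressions correspond to minimal galleries \cite{HW}. Every root has the form $w\alpha_i$. In particular, roots are primitive vectors of $X$.

\subsection{Twisted Verma modules}

The shift $\mu\langle w\rangle$ of \cite{V} is determined by $\mu\langle1\rangle=\mu$ and $\mu\langle w\sigma_i\rangle=\mu\langle w\rangle-(b(w\alpha_i)-1)w\alpha_i$. We write $M^w(\mu)$ for the twisted Verma module $Z^w_\ku(\mu\langle w\rangle)$ of \cite[\S6]{V}, and $L^w(\mu)$ for its simple head. Put $D_\beta=\sum_{0\leq j<b(\beta)}e^{-j\beta}$. For $\beta\in A(\mu)$, put
\[
\kappa(\mu,\beta)=\ch M(\mu)\,\frac{e^{-n_\beta(\mu)\beta}-e^{-b(\beta)\beta}}{1-e^{-b(\beta)\beta}}.
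\]
We need the following facts. They also hold when $\pi$ takes values in a field extension of $\ku$.

\begin{enumerate}
\item[(V1)] We have $\ch M^w(\mu)=e^{\mu\langle w\rangle}\prod_{\beta\in\Delta_w}D_\beta=\ch M(\mu)$. For fixed $w$, each simple object is isomorphic to $L^w(\mu)$ for exactly one $\mu$ \cite[\S\S6.1--6.2]{V}.

\item[(V2)] Let $\beta=w\alpha_i$. There is a morphism $\varphi:M^w(\mu)\to M^{w\sigma_i}(\mu)$, which is an isomorphism if $\beta\notin A(\mu)$. If $\beta\in A(\mu)$, then $\ch\Ker\varphi=\kappa(\mu,\beta)$. In both cases $L^{w\sigma_i}(\mu)\simeq L^w(\beta\da\mu)$ \cite[Lemma 4.9 and \S7.4]{V}.

\item[(V3)] Twisting by a Lusztig isomorphism identifies $\cC$ with the analogous category for the matrix $(\fq(w\alpha_j,w\alpha_k))_{j,k}$. It takes $M^w(\mu)$ to the ordinary Verma module of highest weight $w^{-1}(\mu\langle w\rangle)$, and the character attached to that weight is $\chi_\mu\circ w$. Indeed, for $\beta=w\alpha_i$,
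\[
\chi_\mu(\beta)=q_\beta\,\pi(K_\beta L_\beta^{-1})\,\tq(\mu\langle w\rangle,\beta).
\]
See \cite[Lemma 7.13 and the proof of Lemma 4.9]{V}.

\item[(V4)] The composite of the morphisms $\varphi$ along a minimal gallery from $C_w$ to $-C_w$ has image $L^w(\mu)$. For $w=1$ this is \cite[Lemma 6.5 and Corollary 7.20]{V}, and the general case follows by twisting.
\end{enumerate}

\section{The refined linkage principle}\label{sec:link}

We fix $L=L(\lambda)$ and write $m(\mu)=[M(\mu):L]$. By (V1), this is also $[M^w(\mu):L]$ for every $w$. The \emph{support} is the set of $\mu$ with $m(\mu)\neq0$.

\subsection{The polytope of a simple module}

\begin{lemma}\label{le:polytope}
The weights $\lambda_w$ defined by $L\simeq L^w(\lambda_w)$ satisfy \eqref{eq:rec}, and $m(\lambda_w)=1$. Each $f\in C_w$ attains its minimum on the support only at $\lambda_w$. Hence the support is finite, its convex hull is $Q(\lambda)$, and the vertices of $Q(\lambda)$ are the $\lambda_w$.
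\end{lemma}

\begin{proof}
By (V2) we have $\lambda_w=(w\alpha_i)\da\lambda_{w\sigma_i}$, which is \eqref{eq:rec} by \eqref{eq:n}. If $m(\mu)\neq0$, then $\lambda_w\langle w\rangle$ is a weight of $M^w(\mu)$. So $\mu-\lambda_w$ is a sum of roots in $\Delta_w$, by (V1). For $\mu=\lambda_w$ that weight space is one-dimensional. The lemma follows.
\end{proof}

\subsection{Alternating chains}

For $\beta\in A(\mu)$, let $m(\mu,\beta)\geq0$ be the multiplicity of $L$ in a module with character $\kappa(\mu,\beta)$. Such a module exists by (V2).

\begin{lemma}\label{le:flow}
For all $\mu\in X$, $\beta\in A(\mu)$ and $w\in{}^\fq\cW$,
\begin{gather}
m(\mu,\beta)+m(\mu,-\beta)=m(\mu),\qquad m(\mu,\beta)=m(\beta\da\mu,-\beta),\label{eq:edge}\\
m(\mu)\leq\delta_{\mu,\lambda_w}+\sum_{\gamma\in A(\mu)\cap\Delta_w}m(\mu,\gamma).\label{eq:ineq}
\end{gather}
\end{lemma}

\begin{proof}
Put $n=n_\beta(\mu)$ and $b=b(\beta)$. By \eqref{eq:n},
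\[
\kappa(\mu,-\beta)=\ch M(\mu)\,\frac{1-e^{-n\beta}}{1-e^{-b\beta}}.
\]
So $\kappa(\mu,\beta)+\kappa(\mu,-\beta)=\ch M(\mu)$. Replacing $(\mu,n)$ by $(\mu-n\beta,b-n)$ in the same formula gives $\kappa(\beta\da\mu,-\beta)=\kappa(\mu,\beta)$. This proves \eqref{eq:edge}.

The morphisms $\varphi$ in (V4) correspond bijectively to the roots of $\Delta_w$. The kernel of their composite has a filtration whose quotients embed in the individual kernels. Now \eqref{eq:ineq} follows from (V2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main} (1)]
Let $\beta\in A(\mu)\cap\Delta_w$ and $\mu'=\beta\da\mu$. By \eqref{eq:edge}, $m(\mu,\beta)=m(\mu')-m(\mu',\beta)$. We apply \eqref{eq:ineq} to $\mu'$. The term $\gamma=\beta$ cancels, and we get
\[
m(\mu,\beta)\leq\delta_{\mu',\lambda_w}+\sum_{\gamma\in A(\mu')\cap\Delta_w,\ \gamma\neq\beta}m(\mu',\gamma).
\]
Let $N(\mu,\beta)$ be the number of alternating $w$-chains from $\mu$ to $\lambda_w$ whose first root is $\beta$. These numbers satisfy the same relation with equality.

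Choose $f\in C_w$ with $f(X)\subset\Z$. Then $f(\mu')<f(\mu)$, and $m(\mu,\beta)=0$ when $f(\mu)<f(\lambda_w)$. By induction on $f(\mu)$ we obtain $m(\mu,\beta)\leq N(\mu,\beta)$. Substituting this in \eqref{eq:ineq} finishes the proof.
\end{proof}

\subsection{The degree of atypicality}

\begin{proposition}\label{prop:planes}
Let $\beta\in A(\mu)$ and $\mu'=\beta\da\mu$. For every two-dimensional subspace $P\subset V$ containing $\beta$, we have $|A(\mu)\cap P|=|A(\mu')\cap P|$.
\end{proposition}

\begin{proof}
By (V3) we may assume $\beta=\alpha_i$. Put $q=q_\beta$, $b=b(\beta)$, $n=n_\beta(\mu)$ and $G=\prod_{\gamma\in\Delta_+\setminus\{\beta\}}D_\gamma$.

In the category attached to the counit we have $n_\beta(0)=1$, so $G=\kappa(0,-\beta)$ is the character of one of its objects. Take a graded composition series of that object over the subalgebra generated by $U_\fq^0$, $E_i$ and $F_i$. By \eqref{eq:EF}, it expresses $G$ as a sum of strings
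\[
e^\nu+e^{\nu-\beta}+\dots+e^{\nu-k\beta},\qquad\text{where $k=b-1$ or $\tq(\nu,\beta)=q^k$.}
\]
Let $\chi$ be a character of $X$, with values in an extension of $\ku$, such that $\chi(\beta)=q^n$. Put $\chi'=\chi\,\tq(\beta,-)^{-n}$, so that $\chi'(\beta)=q^{-n}$. We evaluate formal characters by $e^\nu\mapsto\chi(\nu)$. A string with $k=b-1$ vanishes at both $\chi$ and $\chi'$. For the other strings, $\chi'(\nu-j\beta)=\chi(\nu-(k-j)\beta)$. Hence $G(\chi)=G(\chi')$.

Choose linear forms $f,g:X\to\Z$ as follows. The form $f$ vanishes on $P$ and on no root outside $P$. The form $g$ vanishes on $\beta$ but not on $P$. Let $x,y$ be indeterminates and take $\chi(\nu)=\chi_\mu(\nu)x^{g(\nu)}y^{f(\nu)}$. Then $\chi'(\nu)=\chi_{\mu'}(\nu)x^{g(\nu)}y^{f(\nu)}$.

A root $\gamma$ is atypical for $\mu$ exactly when $\chi_\mu(\gamma)$ is a $b(\gamma)$-th root of unity different from $1$. So for $\gamma\in\Delta_+\setminus\{\beta\}$, the element $D_\gamma(\chi)\in\ku(y)[x^{\pm1}]$ has a simple zero at $x=1$ if $\gamma\in A(\mu)\cap P$, and does not vanish there otherwise. The same holds for $\chi'$ and $\mu'$. We conclude by comparing the orders of $G(\chi)$ and $G(\chi')$ at $x=1$.
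\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main} (2)]
It is enough to compare $\mu$ with $\mu'=\beta\da\mu$, where $\beta\in A(\mu)$. Both sets $A(\mu)$ and $A(\mu')$ contain $\pm\beta$, and every other root lies in exactly one plane through $\beta$. So they have the same cardinality. Moreover, each of the two spans is the sum of $\R\beta$ and of the planes through $\beta$ containing more than two atypical roots. These planes are the same for $\mu$ and $\mu'$.
\end{proof}

\section{Linearly independent atypical roots}\label{sec:indep}

Let $\Gamma$, $\mu$ and $a$ be as in Theorem \ref{teo:arr}, and put $\mathbb E=\mu+\R A(\mu)$. By Theorem \ref{teo:main} (2), $\Gamma\subset\mathbb E$, and $A(\nu)\cap\Delta_+$ is a basis of $\R A(\mu)$ for every $\nu\in\Gamma$. This basis divides $\mathbb E$ into $2^a$ \emph{orthants at $\nu$}. They are the cones $\nu+\R_{\geq0}(A(\nu)\cap\Delta_w)$, $w\in{}^\fq\cW$.

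\subsection{Multiplicities}

\begin{lemma}\label{le:vertices}
For $\lambda\in\Gamma$, the support of $L(\lambda)$ is the set of vertices of $Q(\lambda)$. Given $\nu\in\Gamma$, taking the tangent cone at $\nu$ is a bijection from the polytopes $Q(\lambda)$ with vertex $\nu$ onto the orthants at $\nu$. The edge at $\nu$ in the direction $\beta$ ends at $(-\beta)\da\nu$.
\end{lemma}

\begin{proof}
Let $\nu=\lambda_w$ and $A^+=A(\nu)\cap\Delta_w$. Let $R\subset V^*$ be the open cone of forms which are positive on $A^+$. Any chamber $C_x\subset R$ is joined to $C_w$ by a gallery inside $R$, so $\lambda_x=\nu$ by \eqref{eq:rec}. By Lemma \ref{le:polytope}, $Q(\lambda)\subset\nu+\R_{\geq0}A^+$.

Let $\beta\in A^+$. By linear independence, $\beta^\perp$ supports a facet of $R$. So $\beta=x\alpha_i$ for some $C_x\subset R$, and $(-\beta)\da\nu=\lambda_{x\sigma_i}$ is a vertex. Thus the tangent cone is $\nu+\R_{\geq0}A^+$, and the edges are as stated. We have also seen that $L^w(\nu)$ depends only on $A^+$. This gives the bijection.

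Suppose that the support contains a point which is not a vertex. Take such a point $\eta$ minimizing a fixed $f\in C_1$. By \eqref{eq:ineq}, $m(\eta,\beta)>0$ for some $\beta\in A(\eta)\cap\Delta_+$. By \eqref{eq:edge}, $\nu=\beta\da\eta$ lies in the support, so it is a vertex. Since $\eta\in Q(\lambda)$, the root $\beta\in A(\nu)$ points into the tangent cone at $\nu$. Hence $\eta=(-\beta)\da\nu$ is a vertex, a contradiction.
\end{proof}

\subsection{The arrangement}

\begin{lemma}\label{le:face}
A face $F$ of one of the polytopes $Q(\lambda)$, $\lambda\in\Gamma$, is determined by any one of its vertices $\nu$ and its tangent cone at $\nu$.
\end{lemma}

\begin{proof}
Let $V'$ be the direction space of $F$. Choose a form $f$ whose minimum on $Q(\lambda)$ is attained exactly on $F$, and which vanishes on no root outside $V'$. For generic $g\in V^*$ and small $\delta>0$, the form $f+\delta g$ lies in a chamber $C_w$, and $\lambda_w$ is the vertex of $F$ minimizing $g$.

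Start from a generic $g$ which is positive on the edge directions of $F$ at $\nu$, and move it along a generic path. Then $f+\delta g$ crosses only hyperplanes $\beta^\perp$ with $\beta\in V'$, and it does so exactly when $g$ does. Hence \eqref{eq:rec} computes all the vertices of $F$ from $\nu$, by a rule which involves neither $f$ nor $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:arr}]
Let $Z$ be the polyhedral complex obtained by gluing the polytopes $Q(\lambda)$, $\lambda\in\Gamma$, along their common faces. It is connected, because every pair $\{\nu,\beta\da\nu\}$ with $\nu\in\Gamma$ and $\beta\in A(\nu)$ spans an edge. By \eqref{eq:rec} the polytopes have bounded diameter. So only finitely many of them meet a given bounded set, and the natural map $Z\to\mathbb E$ is proper.

Let $F$ be a face of dimension $k$, with a vertex $\nu$. By Lemmas \ref{le:vertices} and \ref{le:face}, the cells of $Z$ containing $F$ correspond bijectively to the faces of orthants at $\nu$ which contain the tangent cone of $F$. Near a point of the relative interior of $F$, each of these cells coincides with its tangent cone at $\nu$. So they fit together like the faces of an arrangement of $a-k$ independent hyperplanes. Therefore $Z\to\mathbb E$ is a local homeomorphism. Being proper, it is a covering. Since $\mathbb E$ is simply connected, it is a homeomorphism.

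Thus the $Q(\lambda)$ tile $\mathbb E$, with vertex set $\Gamma$. Let $H$ be the affine span of a facet. The union of the facets contained in $H$ is closed, and by the local description it is open in $H$. So it equals $H$, and the tiles are the regions of an arrangement. The weight $\lambda$ is recovered from $Q(\lambda)$ by Lemma \ref{le:polytope}. The assertions on multiplicities and length follow from Lemmas \ref{le:polytope} and \ref{le:vertices}.

For the character formula we use the Lawrence--Varchenko identity \cite{La,Va}. Let $Q$ be a simple polytope and $f$ a linear form which is constant on no edge. At each vertex $\nu$, reverse the $i(\nu)$ edge directions along which $f$ decreases, and let $C_\nu$ be the resulting cone with apex $\nu$. Then $\mathbf 1_Q=\sum_\nu(-1)^{i(\nu)}\mathbf 1_{C_\nu}$ away from the hyperplanes of the facets.

For $Q=Q(\lambda')$ and $f\in C_1$ we have $C_\nu=C(\nu)$ and $i(\nu)=d(\lambda',\nu)$. Also $d(\lambda,\nu)\equiv d(\lambda,\lambda')+d(\lambda',\nu)$ modulo $2$. Evaluating at an interior point of $Q(\lambda)$, we find
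\[
\sum_{Q(\lambda)\subset C(\nu)}(-1)^{d(\lambda,\nu)}[M(\nu):L(\lambda')]=\delta_{\lambda,\lambda'}.
\]
Multiply by $\ch L(\lambda')$ and sum over $\lambda'\in\Gamma$. Each weight receives finitely many contributions, because $\lambda-\nu$ and $\nu-\lambda'$ lie in $\Z_{\geq0}^\theta$ in every non-zero term. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:converse} in case {\rm(b)}]
Assume \eqref{eq:star}. Then $\lambda\in\Gamma$, and $f(\mu)\geq f(\lambda_w)$ for all $w$ and $f\in C_w$. Hence $\mu\in Q(\lambda)$. Since $\mu$ is a vertex of the arrangement, it is a vertex of $Q(\lambda)$, and $m(\mu)=1$.
\end{proof}

\begin{example}
In Example \ref{ex:first} we have $A(0)=\{\pm\alpha_1,\pm\alpha_2\}$. The arrangement consists of the lines $x=k$ and $y=k$ with $k\in N\Z$, and the lines $x-y=k$ with $k\in\Z\setminus N\Z$. Two triangles and two hexagons meet at the origin. Their lowest vertices give the composition factors of $M(0)$, namely $L(-\alpha_1)$, $L(-\alpha_2)$, $L(0)$ and $L(-N\gamma)$.
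\end{example}

\section{Cartan roots}\label{sec:cartan}

In this section $\fq$ and $\pi$ are again arbitrary.

\subsection{Affine reflections}

Let $(c_{ij})$ be the generalized Cartan matrix. Its definition shows that $-c_{ij}<b(\alpha_i)$, and that a root $\beta=w\alpha_i$ is Cartan if and only if $\tq(\beta,X)\subset\langle q_\beta\rangle$. In that case $s_\beta=w\sigma_iw^{-1}$ has the form $s_\beta\nu=\nu-\langle\beta^\vee,\nu\rangle\beta$, with
\[
\tq(\beta,\nu)=q_\beta^{\langle\beta^\vee,\nu\rangle}\qquad(\nu\in X).
\]
Hence $q_{s_\beta\nu}=q_\nu$ for all $\nu$. The root system depends only on the function $\nu\mapsto q_\nu$, so $s_\beta$ preserves $\Delta$ and the set of Cartan roots. It is the only reflection which negates $\beta$ and preserves $\Delta$ \cite[VI, \S1, Lemme 1]{B}. Compare \cite{AAR}.

Let $\Phi$ be the set of Cartan roots $\beta$ with $\chi_0(\beta)\in\langle q_\beta\rangle$. For $\beta\in\Phi$, consider the affine functions $h(\nu)=\langle\beta^\vee,\nu\rangle+k$ with $\chi_0(\beta)=q_\beta^k$. They satisfy $\chi_\nu(\beta)=q_\beta^{h(\nu)}$ for $\nu\in X$. We call their zero sets the \emph{$\beta$-walls}. The $\beta$-reflections are the maps $r(\nu)=\nu-h(\nu)\beta$. A direct computation gives $\chi_{r\nu}=\chi_\nu\circ s_\beta$. Therefore
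\begin{align}\label{eq:equiv}
A(r\nu)=s_\beta A(\nu),\qquad r(\gamma\da\nu)=(s_\beta\gamma)\da r\nu\quad(\gamma\in\Delta),
\end{align}
and $r$ sends $\gamma$-walls to $s_\beta\gamma$-walls. In particular, $\Phi$ is a reduced root system in its span.

A root $\beta\in\Phi$ is atypical for $\nu$ if and only if $\nu$ lies on no $\beta$-wall. In that case $\beta\da\nu$ is the reflection of $\nu$ in the nearest $\beta$-wall in the direction $-\beta$. An atypical Cartan root always belongs to $\Phi$. By \eqref{eq:equiv}, if $\mu$ satisfies (a), then every weight linked to $\mu$ satisfies (a) and is obtained from $\mu$ by reflections in walls.

\subsection{Symmetry and unimodality}

\begin{lemma}\label{le:twist}
The number $[M^w(\mu):L^w(\lambda)]$ depends only on $w^{-1}(\mu-\lambda)$ and on the scalars $q_{w\alpha_j}$, $\tq(w\alpha_j,w\alpha_k)$ and $\chi_\mu(w\alpha_j)$.
\end{lemma}

\begin{proof}
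By (V3) we may take $w=1$. Shifting the grading and changing $\pi$ accordingly, we may take $\mu=0$. Multiplying $E_j$, $K_j$ and $L_j$ by a common scalar, we may take $\pi(L_j)=1$ for all $j$. Then the data determine $\pi$.

Another matrix $\fq'$ with the same data has the form $\fq'(\alpha,\beta)=\fq(\alpha,\beta)\omega(\alpha,\beta)\omega(\beta,\alpha)^{-1}$ for some bicharacter $\omega$. On the component of weight $\nu$ of a graded $\widetilde U_\fq$-module, multiply $E_j$ by $\omega(\alpha_j,\nu)$ and $F_j$ by $\omega(\nu-\alpha_j,\alpha_j)^{-1}$. Multiply $K_j$ and $L_j$ by $\omega(\alpha_j,\nu)\omega(\nu,\alpha_j)^{-1}$. The result is a $\widetilde U_{\fq'}$-module with the same graded submodules. So the simple characters for $\fq$ and $\fq'$ agree. The Verma characters agree by (V1).
\end{proof}

We fix $L=L(\lambda)$ and keep the notation of Section \ref{sec:link}. If $\mu$ lies on a $\beta$-wall, we put $\kappa(\mu,-\beta)=\ch M(\mu)$ and $m(\mu,-\beta)=m(\mu)$.

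\begin{lemma}\label{le:sl2}
Let $\beta\in\Phi$, $b=b(\beta)$ and $\mu\in X$. The sequence $m(\mu+kb\beta,-\beta)$, $k\in\Z$, is symmetric about some point and unimodal.
\end{lemma}

\begin{proof}
By \eqref{eq:edge} and the finiteness of the support, these numbers are determined by the function $m$. By Lemma \ref{le:twist} we may therefore assume that $\beta=\alpha_i$, $\mu=0$ and $\pi(L_j)=1$ for all $j$. Writing $q=q_{ii}$, we may also assume that $q_{ij}=q^{c_{ij}}$ and $q_{ji}=1$ for $j\neq i$. Then $\pi(K_i)=q^d$ with $0\leq d<b$. Let $\bh$ be the operator acting on the weight $\nu$ by $d+\langle\beta^\vee,\nu\rangle$. Thus $K_iL_i^{-1}$ acts as $q^{\bh}$.

We shall construct $N\in\cC$ with character $\kappa(0,-\beta)$, and operators $\be,\bff$ on $N$ of degrees $b\beta$ and $-b\beta$, such that
\begin{align}\label{eq:ef}
[\be,B]\subset B,\qquad[\bff,B]\subset B,\qquad[\be,\bff]-\bh/b\in B,
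\end{align}
where $B$ is the image of $U_\fq$ in $\End N$.

\emph{Step 1: a generic weight.} Let $z$ be an indeterminate, and multiply $\pi(K_j)$ by $z$ for all $j\neq i$. Let $N_z$ be the corresponding simple module of highest weight $0$ over $\ku(z)$. No root other than $\pm\beta$ is now atypical for $0$. By (V2) and (V4), $\ch N_z=\kappa(0,-\beta)$.

\emph{Step 2: a deformation.} Let $t$ be a second indeterminate, $\cO=\ku(z)[t]_{(t)}$ and $\hat q=q(1+t)$. Replace $q_{ii}$, $q_{ij}$ and $\pi(K_i)$ by $\hat q$, $\hat q^{c_{ij}}$ and $\hat q^d$. Let $\widehat U$ be the double of the new matrix over $\ku(z,t)$, and $\widehat U_\cO$ the $\cO$-subalgebra generated by the $E_j,F_j,K_j^{\pm1},L_j^{\pm1}$.

We claim that $E_i^b$ is central modulo $t\widehat U_\cO$. For $K_j$ and $L_j$ this follows from $q_{ij}^b=q_{ji}^b=1$. For $F_j$ it follows from the defining relations and $(b)_q=0$. For $E_j$ with $j\neq i$, we use that $b>-c_{ij}$, so that the quantum Serre relation gives
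\[
\sum_{s=0}^b(-1)^s\binom bs_{\hat q}\hat q^{\,s(s-1)/2+sc_{ij}}E_i^{b-s}E_jE_i^s=0.
\]
The terms with $0<s<b$ are divisible by $t$, and $(-1)^bq^{b(b-1)/2}=-1$. This proves the claim. Applying $\tau$, the same holds for $F_i^b$. So $\be=E_i^b/t$ and $\bff=F_i^b/t$ normalize $\widehat U_\cO$. Their commutators with the generators are polynomials in the generators whose coefficients do not involve $z$.

Let $v$ be a highest weight vector of the simple $\widehat U$-module of highest weight $0$. By \eqref{eq:EF}, $F_i^{d+1}v=0$. Hence $\be v=\bff v=0$, and $\be,\bff$ preserve $\Lambda=\widehat U_\cO v$. The $\tau$-contravariant form with $(v,v)=1$ takes values in $\cO$ on $\Lambda$. The quotient of $\Lambda/t\Lambda$ by the radical of the reduced form is a simple highest weight module, so it is $N_z$. The operators $\be$ and $\bff$ are adjoint to each other. They therefore preserve the radical and act on $N_z$.

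\emph{Step 3: the commutator.} The usual rank one commutation formula, obtained by iterating \eqref{eq:EF}, reads
\[
[E_i^b,F_i^b]=\sum_{s=1}^b\binom bs_{\hat q}^2\,(s)_{\hat q}^!\;F_i^{b-s}P_sE_i^{b-s},
\]
where $P_s\in\Z[\hat q^{\pm1}][K_i,L_i]$ and $P_b=\prod_{j=0}^{b-1}(\hat q^{-j}K_i-L_i)$. The coefficients with $s<b$ are divisible by $t^2$, and $(b)^!_{\hat q}$ has a simple zero at $t=0$.

On a weight space where $\bh=h$, the element $P_b$ acts by $L_i^b\prod_j(\hat q^{h-j}-1)$, and $L_i^b\equiv1$ modulo $t$. Exactly one factor vanishes at $t=0$, and it is congruent to $tb\lfloor h/b\rfloor$ modulo $t^2$. At $t=0$ the product of the other factors does not depend on $h$. Hence on $N_z$ we have $[\be,\bff]=c\lfloor\bh/b\rfloor+u$, with $c\in\ku^\times$ and $u\in U_\fq$. Moreover $\bh/b-\lfloor\bh/b\rfloor$ is a polynomial in $K_iL_i^{-1}=q^{\bh}$. We divide $\bff$ by $c$.

The monomials in the $F_j$ applied to $v$ span a $\ku[z]_{(z-1)}$-lattice in $N_z$. It is stable under $U_\fq$, and by Step 2 under $\be$ and $\bff$. Its reduction $N$ at $z=1$ satisfies \eqref{eq:ef}.

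\emph{Step 4: the multiplicity space.} In characteristic zero, a derivation of a finite-dimensional algebra preserves the Jacobson radical. So $\be$ and $\bff$ act on the sum $\overline N$ of the radical layers of $N$. Derivations kill central idempotents, so these operators preserve the isotypic components of $\overline N$ as an ungraded module.

The component of type $L$ is $L\otimes Y$, where $Y=\Hom_{U_\fq}(L,\overline N)$ is graded. On it $B$ acts as $\End L\otimes1$. Every derivation of $\End L$ is inner. Hence $\be=\be_L\otimes1+1\otimes\be_Y$ with $\be_Y$ of degree $b\beta$, and similarly for $\bff$. By \eqref{eq:ef}, $[\be_Y,\bff_Y]$ acts on $Y_\eta$ by $\langle\beta^\vee,\eta\rangle/b+c'$, for a constant $c'$. So $\bigoplus_kY_{kb\beta}$ is a finite-dimensional $\mathfrak{sl}_2$-module in which $Y_{kb\beta}$ has weight $2k+c'$.

Finally, $q_{ij}^b=q_{ji}^b=1$ for all $j$, so shifting the grading by $b\beta$ is an autoequivalence of $\cC$. Therefore $\dim Y_{kb\beta}=m(-kb\beta,-\beta)$, and the lemma follows.
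\end{proof}

\begin{proposition}\label{prop:mono}
For each $\beta\in\Phi$ there is a $\beta$-wall $H_\beta$, depending on $L$, whose reflection preserves $m$. Let $\nu,\nu'\in X$ be conjugate under the group generated by the $\beta$-reflections. If $\nu'$ is not farther from $H_\beta$ than $\nu$, then $m(\nu')\geq m(\nu)$.
\end{proposition}

\begin{proof}
Write $\beta=w\alpha_i$. Let $r$ be the $\beta$-reflection with $r\lambda_w=(-\beta)\da\lambda_w=\lambda_{w\sigma_i}$, and let $H_\beta$ be its wall. We have $w\sigma_i=s_\beta w$ as linear maps, and $\chi_{r\nu}=\chi_\nu\circ s_\beta$. By Lemma \ref{le:twist},
\[
m(r\nu)=[M^{w\sigma_i}(r\nu):L^{w\sigma_i}(r\lambda_w)]=[M^w(\nu):L^w(\lambda_w)]=m(\nu).
\]

If $\nu$ lies on a $\beta$-wall, its orbit is $\nu+\Z b(\beta)\beta$. The inequality then follows from Lemma \ref{le:sl2}, since a non-zero sequence with finite support has at most one centre of symmetry.

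Otherwise, number the $\beta$-walls consecutively, giving $H_\beta$ the number $0$. The orbit has one point $\nu_k$ between the walls $k$ and $k+1$, and we may arrange that $\nu_{k-1}=\beta\da\nu_k$. Put $y_k=m(\nu_{k-1},-\beta)$. By \eqref{eq:edge}, $m(\nu_k)=y_k+y_{k+1}$. The equalities $m(\nu_k)=m(\nu_{-k-1})$ give $y_k=y_{-k}$ by induction on $k$. Since $\nu_{k+2}=\nu_k+b(\beta)\beta$, Lemma \ref{le:sl2} gives $y_{k+2}\leq y_k$ for $k\geq0$. Hence $m(\nu_{k+1})\leq m(\nu_k)$ for $k\geq0$.
\end{proof}

\subsection{The converse}

Let $p\in V$ lie on no wall. We denote by $\leq_p$ the reflexive and transitive relation on $X$ generated by $r_Gy\leq_py$, where $r_G$ is the reflection in a wall $G$ strictly separating $y$ from $p$. The next lemma is a form of the lifting property of the Bruhat order.

\begin{lemma}\label{le:fold}
Let $p,p'$ be separated by a single wall $H$. Let $x,y$ lie in the closed half-space of $H$ containing $p'$. If $x\leq_py$, then $x\leq_{p'}y$.
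\end{lemma}

\begin{proof}
Put $s=r_H$. The points $p'$ and $sp$ lie in the same alcove, so we may assume $p'=sp$. Let $\phi$ be the folding of $V$ along $H$ onto the side of $p'$. It suffices to prove $\phi x\leq_{p'}\phi y$ for an arbitrary generating relation $x=r_Gy\leq_py$.

If $G=H$, then $\phi x=\phi y$. Otherwise $G$ separates $y$ from $p'$, and $sG$ separates $sy$ from $p'$. So $x\leq_{p'}y$ and $sx\leq_{p'}sy$. Now use that $\phi x\leq_{p'}x$, $\phi x\leq_{p'}sx$ and $\phi y\in\{y,sy\}$.
\end{proof}

Assume that $\lambda$ satisfies (a). For each simple root $\alpha$ of $\Phi_+=\Phi\cap\Delta_+$, let $h_\alpha$ be the affine function defining an $\alpha$-wall for which $-b(\alpha)<h_\alpha(\lambda)\leq0$. The corresponding reflection $r_\alpha$ satisfies $r_\alpha\lambda=(-\alpha)\da\lambda$. Let $o\in V$ be a common zero of the $h_\alpha$.

The $r_\alpha$ generate a group $W$ fixing $o$, and taking linear parts $u\mapsto\bar u$ identifies $W$ with the Weyl group of $\Phi$. So for every $\beta\in\Phi$ there is a $\beta$-wall through $o$, and its reflection lies in $W$. We call $\nu$ \emph{antidominant} if $\langle\beta^\vee,\nu-o\rangle\leq0$ for all $\beta\in\Phi_+$. The weight $\lambda$ is antidominant.

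\begin{proposition}\label{prop:cartan}
In this situation the following hold.
\begin{enumerate}
\item $\lambda_w=u\lambda$, where $u\in W$ is determined by $\bar u\Phi_+=\Phi\cap\Delta_w$.
\item The function $m$ is $W$-invariant.
\item If $\nu$ is antidominant and there is a $1$-chain from $\nu$ to $\lambda$, then $m(\nu)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We pass from $w$ to $w\sigma_i$ and put $\beta=w\alpha_i$. By \eqref{eq:equiv}, $A(u\lambda)\subset\Phi$. So if $\beta\notin\Phi$, neither side changes. If $\beta\in\Phi$, then $\beta=\bar u\alpha$ with $\alpha$ simple in $\Phi_+$, and $u$ is replaced by $ur_\alpha$. By \eqref{eq:equiv}, $(-\beta)\da u\lambda=ur_\alpha\lambda$, as required.

(2) By (1), $W$ preserves $Q(\lambda)$. So does the reflection in $H_\beta$. A bounded set is not stable under the reflections in two distinct parallel walls. Hence $H_\beta$ passes through $o$ for all $\beta\in\Phi$, and Proposition \ref{prop:mono} applies.

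(3) Choose $\xi\in V$ with $\langle\beta^\vee,\xi\rangle>0$ for all $\beta\in\Phi_+$. We take it generic, so that the ray $p(T)=o+T\xi$, $T>0$, meets the walls one at a time. Each step of the chain reflects a weight from the positive to the negative side of a $\beta$-wall, with $\beta\in\Phi_+$. Hence $\nu\leq_{p(T)}\lambda$ for large $T$.

Now let $T$ decrease. Each wall crossed has an equation $\langle\beta^\vee,x-o\rangle=k$ with $\beta\in\Phi_+$ and $k>0$. The antidominant weights $\nu$ and $\lambda$ lie on the side which $p(T)$ enters. By Lemma \ref{le:fold}, $\nu\leq_{p(T)}\lambda$ for $T$ close to $0$.

For such $T$, if a $\beta$-wall $G$ separates $y$ from $p(T)$, then $r_Gy$ is not farther from $H_\beta$ than $y$. By Proposition \ref{prop:mono}, $m(\nu)\geq m(\lambda)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:converse} in case {\rm(a)}]
Assume \eqref{eq:star}. Then $\lambda$ is linked to $\mu$, so it satisfies (a). Choose $u\in W$ with $u^{-1}\mu$ antidominant, and $w$ with $\Delta_w=\bar u\Delta_+$. There is a $w$-chain from $\mu$ to $\lambda_w=u\lambda$. By \eqref{eq:equiv}, its image under $u^{-1}$ is a $1$-chain from $u^{-1}\mu$ to $\lambda$. Hence $m(\mu)=m(u^{-1}\mu)\neq0$.
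\end{proof}

\section{A counterexample of super type}\label{sec:counter}

We prove the last assertion of Theorem \ref{teo:converse}. Let $q$ have order $11$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be a basis of $X$, with simple roots $\epsilon_1-\epsilon_2$, $\epsilon_2-\epsilon_3$ and $\epsilon_3$. Define
\[
q_{\epsilon_1}=q_{\epsilon_2}=q,\qquad q_{\epsilon_3}=-q^{-1},\qquad\fq(\epsilon_i,\epsilon_j)=1\quad(i\neq j).
\]
This matrix is of super type $B$ \cite[\S5]{AA}. Its roots are the $\pm\epsilon_i$ and $\pm\epsilon_i\pm\epsilon_j$. The non-Cartan ones are $\pm\epsilon_i\pm\epsilon_3$ for $i=1,2$.

We shift the coordinates so that the weights are the points $x\in(\frac12+\Z)^3$, and choose $\pi$ so that $\chi_x(\epsilon_i)=q_{\epsilon_i}^{2x_i}$. Then $\epsilon_i\pm\epsilon_3$ is atypical if and only if $11$ divides $x_i\mp x_3$. The walls are given by $2x_i\in b(\epsilon_i)\Z$ and $x_1\pm x_2\in11\Z$. Let $W$ be the group generated by the linear reflections $s_\alpha$ with $\alpha\in\Pi=\{\epsilon_1-\epsilon_2,\epsilon_2,\epsilon_3\}$. Put $\gamma=\epsilon_2+\epsilon_3$ and
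\[
\mu=\left(-\tfrac72,-\tfrac12,-\tfrac12\right),\qquad\lambda=\gamma\da\epsilon_1\da\gamma\da\mu=\left(-\tfrac{15}2,-\tfrac52,-\tfrac52\right).
\]

\begin{lemma}\label{le:counter}
The pair $(\lambda,\mu)$ satisfies \eqref{eq:star}.
\end{lemma}

\begin{proof}
There are three chambers on which $\Pi$ is positive, and every chamber is a $W$-translate of exactly one of them. They are separated by the hyperplanes of $\epsilon_1-\epsilon_3$ and $\epsilon_2-\epsilon_3$, which are not atypical for $\lambda$. Also $(-\alpha)\da\lambda=s_\alpha\lambda$ for $\alpha\in\Pi$. By \eqref{eq:rec} and \eqref{eq:equiv}, $\lambda_w=u\lambda$ on the translates by $u\in W$ of the three chambers. So it suffices to join each $\nu\in W\mu$ to $\lambda$ by an alternating chain whose roots are positive on all three.

We have $-11<\langle\alpha^\vee,\mu\rangle<0$ for every positive Cartan root $\alpha$. If $\nu\neq\mu$, there is $\alpha\in\Pi$ with $0<\langle\alpha^\vee,\nu\rangle<11$, and then $\alpha\da\nu=s_\alpha\nu$. Repeating this we reach $\mu$ along a reduced word, so no root is used twice in a row. We then continue with $\gamma,\epsilon_1,\gamma$.
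\end{proof}

\begin{lemma}
We have $[M(\mu):L(\lambda)]=0$.
\end{lemma}

\begin{proof}
Let $Y$ be the simple module of highest weight $\epsilon_1$ in the category attached to the counit; for $Y$ we use unshifted coordinates. The simple roots of any $\Delta_w$ are $v_1-v_2$, $v_2-v_3$, $v_3$, for a signed permutation $(v_j)$ of $(\epsilon_j)$. We claim that the highest weight of $Y$ with respect to $\Delta_w$ is $v_1$.

We argue by induction along a gallery. By \eqref{eq:rec} and (V3), crossing the hyperplane of a simple root $\beta$ lowers this weight by $(n-1)\beta$ if $\tq(v_1,\beta)=q_\beta^{n-1}$ with $0<n<b(\beta)$. Otherwise it lowers it by $(b(\beta)-1)\beta$. For $\beta=v_2-v_3$ and $\beta=v_3$ we have $n=1$. For $\beta=v_1-v_2$, either $\beta$ is Cartan and $n=2$, or we are in the second case with $b(\beta)=2$. Either way the new weight is $v_2$. This proves the claim. It follows that all weights of $Y$ lie in $\{0,\pm\epsilon_1,\pm\epsilon_2,\pm\epsilon_3\}$.

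Tensoring with $Y$ is an exact endofunctor of $\cC$. Take $w$ with $(v_j)=(\epsilon_3,\epsilon_1,\epsilon_2)$. Then $\lambda_w=\lambda$, and the highest weight of $L(\lambda)\otimes Y$ with respect to $\Delta_w$ is $\lambda\langle w\rangle+\epsilon_3$. So $L^w(\lambda+\epsilon_3)$ is a composition factor of $L(\lambda)\otimes Y$.

Suppose that $L(\lambda)$ occurs in $M(\mu)$. Then $L^w(\lambda+\epsilon_3)$ occurs in $M(\mu)\otimes Y$. Comparing characters, it occurs in $M(\mu+\eta)$ for some weight $\eta$ of $Y$. So $\mu+\eta$ is linked to $\lambda+\epsilon_3=(-\frac{15}2,-\frac52,-\frac32)$.

The latter weight satisfies (a). Hence every $x$ linked to it is obtained from it by reflections in walls, and modulo $11$ we have $2x_3\equiv\pm3$ and $2x_2\in\{\pm4,\pm5\}$. For $x=\mu+\eta$, the first condition forces $\eta=-\epsilon_3$. Then $2x_2=-1$, which violates the second.
\end{proof}

\begin{remark}
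Requiring the chains to be alternating does strengthen \eqref{eq:star}. Take the rank two matrix on $\Z\epsilon_2+\Z\epsilon_3$, with $\mu=(-\frac12,-\frac12)$ and $\lambda=(-\frac52,-\frac52)$. As in Lemma \ref{le:counter}, there is a $w$-chain from $\mu$ to $\lambda_w$ for every $w$. But the only $1$-chain has roots $\gamma,\gamma$. So $L(\lambda)$ does not occur in $M(\mu)$.
\end{remark}

\section{The blocks}\label{sec:blocks}

We assume the hypothesis of Theorem \ref{teo:blocks} and call the non-Cartan roots \emph{odd}. An odd root $\beta$ is atypical for $\nu$ if and only if $\chi_\nu(\beta)=-1$, and then $\beta\da\nu=\nu-\beta$.

\subsection{Pairs of odd roots}

\begin{lemma}\label{le:odd}
Let $\beta,\gamma\in A(\nu)$ be odd, with $\tq(\beta,\gamma)\neq1$. There is a Cartan root $\alpha$ such that $\chi_\nu(\alpha)=1$ and $\tq(s_\alpha\gamma,-)$ is a power of $\tq(\beta,-)$.
\end{lemma}

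\begin{proof}
Since $\tq(\beta,\beta)=1$, the two roots span a plane $P$. We order $\Delta\cap P$ cyclically. If $\delta,\delta'$ are neighbours, then $\delta$ and $-\delta'$ are simple roots of some $\Delta_w$. Reflecting at $\delta$ shows that the other neighbour of $\delta$ is $c\delta-\delta'$, where $-c$ is the corresponding Cartan integer.

If $\delta$ is odd, then $c\leq1$. If moreover $c=0$, then $\Delta\cap P=\{\pm\delta,\pm\delta'\}$ and $\tq(\delta,\delta')=1$, contrary to our assumption. So every odd root in $P$ is the sum of its two neighbours. If $\alpha\in P$ is a Cartan root, then $-s_\alpha$ is a reflection of $P$ which fixes $\alpha$ and exchanges its two neighbours.

Suppose that two neighbours $\delta,\delta'$ are odd. Their other neighbours are $\pm\alpha$, where $\alpha=\delta-\delta'$. So $\Delta\cap P=\{\pm\delta,\pm\delta',\pm\alpha\}$. Since $\sgn(\alpha)=1$, the root $\alpha$ is Cartan. Hence $\{\pm\delta,\pm\delta'\}=\{\pm\beta,\pm\gamma\}$, and we get $\chi_\nu(\alpha)=1$ and $s_\alpha\gamma=\pm\beta$.

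If two neighbours were Cartan, repeated reflection would show that all roots in $P$ are Cartan. So in the remaining case Cartan and odd roots alternate. Let $k\geq2$ be the number of lines in $P$ spanned by Cartan roots. The reflections $-s_\alpha$ generate a dihedral group of order $2k$ preserving $X\cap P$, so $k\in\{2,3,4,6\}$. A rotation of order three would give three odd roots with sum zero, which the existence of $\sgn$ excludes. Thus $k=2$ or $k=4$.

If $k=2$, the Cartan roots are $\pm\alpha,\pm\alpha'$ and the odd roots are $\pm\alpha\pm\alpha'$. From $\chi_\nu(\alpha\pm\alpha')=-1$ we see that $\chi_\nu$ is $1$ on one of $\alpha,\alpha'$. The corresponding reflection sends $\gamma$ to $\pm\beta$.

If $k=4$, identify $X\cap P$ with $\Z^2$ so that the group acts by signed permutations. Up to sign, the Cartan roots are $(1,0)$, $(0,1)$, $(1,\pm1)$, and the odd roots are $(2,\pm1)$, $(1,\pm2)$. We have $q_{(x,y)}=\zeta^{x^2+y^2}$ with $\zeta^5=-1$. We may assume $\beta=(2,1)$. Then, up to sign, $\gamma=(1,2)$ or $\gamma=(2,-1)$.

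For $\gamma=(1,2)$ take $\alpha=\beta-\gamma$; then $s_\alpha\gamma=\beta$. Let $\gamma=(2,-1)$. If $\chi_\nu$ is $1$ on $(0,1)$ or on $(1,0)$, that root works and $s_\alpha\gamma=\pm\beta$. Otherwise $\chi_\nu(\beta)=\chi_\nu(\gamma)=-1$ forces $\chi_\nu(0,1)=\chi_\nu(1,0)=-1$, and we take $\alpha=(1,1)$. Then $s_\alpha\gamma=(1,-2)=3\beta-5\alpha$. Finally $\tq(5\alpha,-)=1$, because $\alpha$ is Cartan and $q_\alpha^5=1$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:blocks}}

Let $\Gamma$ be the linkage class of $\mu$. Note that $S=-S$, and that every root of $S$ is atypical for every weight of $\mu+\Z S$. So $\mu+\Z S\subset\Gamma$. By \eqref{eq:equiv}, an $\alpha$-reflection permutes the linkage classes. If $\alpha\in A(\nu)$ with $\nu\in\Gamma$, it sends $\nu$ to a weight obtained by iterating $\alpha\da$ or $(-\alpha)\da$, so it preserves $\Gamma$. Hence $\cW_\mu(\mu+\Z S)\subset\Gamma$.

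For the other inclusion, by \eqref{eq:equiv} it suffices to show that $\gamma\da\nu\in\cW_\mu(\mu+\Z S)$ for $\nu\in\mu+\Z S$ and $\gamma\in A(\nu)$. This is clear if $\gamma$ is Cartan. If $\gamma$ is odd and $\tq(\gamma,S)=1$, then $\gamma\in A(\mu)$, and so $\gamma\in S$ by maximality.

In the remaining case $\gamma$ is odd and $\tq(\beta,\gamma)\neq1$ for some $\beta\in S$. Take $\alpha$ as in Lemma \ref{le:odd}. Since $\chi_\nu(\alpha)=1$, some $\alpha$-reflection $r$ fixes $\nu$. The root $s_\alpha\gamma$ is odd and atypical for $\nu$, and $\tq(s_\alpha\gamma,S)=1$. So it lies in $S$, by the previous paragraph. As $\tq(\beta,s_\alpha\gamma)\neq\tq(\beta,\gamma)$, we have $\tq(\beta,\alpha)\neq1$. Thus $\alpha\in A(\nu+\beta)$, and $r\in\cW_\mu$. Finally $\gamma\da\nu=r(\nu-s_\alpha\gamma)$. \qed

\begin{remark}\label{obs:types}
In Cartan type the hypothesis of Theorem \ref{teo:blocks} is vacuous. In super type one takes for $\sgn$ the parity of the corresponding Lie superalgebra, since the non-Cartan roots are odd and isotropic \cite[\S5]{AA}.

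Suppose that $\tq^{\,p}=1$ for an odd prime $p$. Then $\sgn(\nu)=q_\nu^p$ is a homomorphism to $\{\pm1\}$. If $\beta$ is a root with $q_\beta\neq-1$, then $p$ divides $b(\beta)$, so $\beta$ is Cartan. Hence the hypothesis holds. This covers, for instance, the non-standard types $\mathfrak{brj}(2;5)$, $\mathfrak{el}(5;5)$ and $\mathfrak g(8,6)$ of \cite{AA}.
\end{remark}

\end{document}
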